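\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\dx}{\mathrm{d}}
\newcommand{\eqd}{\overset{\textup{d}}{=}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Etem}{E_{\textup{tem}}}
\newcommand{\Efin}{E_{\textup{fin}}}
\newcommand{\Ecpt}{E_{\textup{cpt}}}

\begin{document}

\title[Longtime behavior of the SBM by conditioning]{Longtime behavior of the
completely positively correlated Symbiotic Branching Model: a proof by
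conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"ode and Mytnik proved that the Symbiotic Branching Model on $\bbZ^d$ with
correlation $\rho=1$ has the same critical branching rate as the Parabolic
Anderson Model (PAM), for summable and for flat initial conditions. We give a
short proof of their result. The sum of the two populations is a conditional
expectation of a PAM. In the other direction, a PAM is a conditional
expectation of the difference of two suitably started solutions. The first
fact yields coexistence and the second yields extinction of the smaller
population. Both come from one explicit coupling.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Symbiotic Branching Dynamics}

In the Symbiotic Branching Model (SBM) of Etheridge and Fleischmann
\cite{EF04}, two populations migrate on $\bbZ^d$, and each branches at a rate
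proportional to the local size of the other. The parameters are the branching
rate $b>0$ and the correlation $\rho\in[-1,1]$ of the two branching noises. We
consider $\rho=1$, where the population sizes $u$ and $v$ satisfy
\begin{equation}\label{SBM}
\left\{
\begin{aligned}
 \dx u_t(i)&=\Delta u_t(i)\,\dx t+\sqrt{b\,u_t(i)v_t(i)}\,\dx W_t(i)\,,\\
 \dx v_t(i)&=\Delta v_t(i)\,\dx t+\sqrt{b\,u_t(i)v_t(i)}\,\dx W_t(i)\,,
\end{aligned}
\right.
\qquad t\geq0\,,\ i\in\bbZ^d\,,
\end{equation}
with independent Brownian motions $W(i)$. If $u_0=v_0$, both populations equal
the Parabolic Anderson Model (PAM),
\begin{equation}\label{PAM}
 \dx w_t(i)=\Delta w_t(i)\,\dx t+\sqrt b\,w_t(i)\,\dx W_t(i)\,.
\end{equation}

The basic longtime question is whether the two populations can coexist. For
$\rho\in(-1,0]$ they can exactly when $d\geq3$, see Dawson and Perkins
\cite{DP98} and D\"oring and Mytnik \cite{DM13}. For $\rho\in(0,1)$, Blath,
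D\"oring and Etheridge \cite{BDE11} ruled out coexistence in $d\leq2$, and Ji
and Xiong \cite{JX26} recently treated $d\geq3$. For the PAM, Greven and den
Hollander \cite{GDH07} found a critical rate $b_\ast$ which separates survival
from extinction in $d\geq3$. Gl\"ode and Mytnik \cite{GM22} then showed that
$b_\ast$ is also the threshold for coexistence in \eqref{SBM}.

The proof in \cite{GM22} uses the comparison theorem of Greven, Klenke and
Wakolbinger \cite{GKW02}, which goes back to Cox, Fleischmann and Greven
\cite{CFG96}, together with an approximation by bounded diffusions on tori. The
hardest case is extinction when $u_0$ and $v_0$ are summable and not ordered.
There the authors study the zeros of solutions of the heat equation, derive an
equation with a source term for $\min\{u,v\}$, and set up an approximate
duality between this minimum and the PAM. Later, Avneri and Mytnik \cite{AM25}
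found an exact duality between $u+v$ and the PAM for the model on $\bbR$, and
used it to prove uniqueness and non-coexistence on the line. Ji and Xiong
\cite{JX26} compare moments of the total mass with those of the PAM through a
backward equation in finite boxes; for $\rho=1$ they quote \cite{GM22}.

Our aim is to prove the result of \cite{GM22} without comparison theorems,
finite approximations, the minimum process, or any duality for the SBM. The
paper is organized as follows. Sections \ref{s:definitions} and \ref{s:pam}
collect standard facts on the SBM and the PAM. Section \ref{s:main} states the
theorems and explains the argument. Section \ref{s:coex} constructs the
coupling and proves coexistence, and Section \ref{s:noncoex} proves
non-coexistence.

\subsection{Definitions}\label{s:definitions}

For functions on $\bbZ^d$ write $\langle f,g\rangle=\sum_i f(i)g(i)$,
$\bar f=\langle f,\one\rangle$ and $f^\pm=\max\{\pm f,0\}$. The \emph{flat}
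function with value $\theta\geq 0$ is denoted by $\boldsymbol\theta$. Let
$\Efin$ and $\Ecpt$ be the sets of non-negative functions which are summable
and finitely supported, respectively. Let $\Etem$ be the set of non-negative
$f$ with $\langle f,e^{-\lambda|\cdot|}\rangle<\infty$ for all $\lambda>0$,
with the topology given by these weighted $\ell^1$-norms. The operator
$\Delta f(i)=\frac1{2d}\sum_{j\sim i}(f(j)-f(i))$ generates the rate $1$ simple
random walk, with semigroup $P_t$ and transition probabilities $p_t(i,j)$.

Filtrations $(\mcF_t)$ satisfy the usual conditions. A \emph{noise} is a family
$W=(W(i))_{i\in\bbZ^d}$ of continuous $(\mcF_t)$-martingales with $W_0=0$ and
$[W(i),W(j)]_t=\delta_{ij}t$. By L\'evy's theorem these are independent
Brownian motions, independent of $\mcF_0$. We write $\mcF^W$ for the completed
$\sigma$-field generated by all of $W$. We call an adapted $\bbR^{\bbZ^d}$-valued
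process $z$ \emph{regular} if its coordinates are continuous and
\[
 \sup_{s\leq t}\,\sup_i\,\bbE[z_s(i)^2]<\infty\quad\text{for all }t\geq0\,.
\]

An SBM$(1,b,u_0,v_0)$ is an adapted solution of \eqref{SBM} with continuous
paths in $\Etem^2$ and deterministic initial state $(u_0,v_0)$. In the case
$u_0=v_0=f$ we speak of a PAM$(b,f)$. The next proposition is routine (compare
\cite{SS80,GM22}); we include the proof for completeness.

\begin{proposition}\label{p:basic}
Let $u_0,v_0\geq0$ be bounded. For every noise $W$ there is a unique
SBM$(1,b,u_0,v_0)$ driven by $W$, and it is $\mcF^W$-measurable. The processes
$u$ and $v$ are regular, $\bbE[u_t]=P_tu_0$, and
\begin{equation}\label{e:eta}
 \eta_t:=v_t-u_t=P_t(v_0-u_0)\,.
\end{equation}
\end{proposition}

\begin{proof}
A weak solution exists by \cite[Proposition 3.1]{BDE11}. Given any solution and
a site $i$, put $S_t=\langle u_t+v_t,\varphi\rangle$ with
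$\varphi(j)=e^{-|j-i|}$. Since $\Delta\varphi\leq2\varphi$ and
$4uv\leq(u+v)^2$, the drift of $S$ is at most $2S_t\,\dx t$ and
$\dx[S]_t\leq bS_t^2\,\dx t$. It\^o's formula and localization give
$\bbE[S_t^2]\leq e^{(4+b)t}S_0^2$, so $u$ and $v$ are regular. Both $\bbE[u_t]$
and $v_t-u_t$ solve the heat equation, and Gronwall's lemma in the norm
$\sup_i\bbE|\cdot|$ gives the two formulas.

Let $(u',v')$ be a second solution with the same initial state and noise. By
\eqref{e:eta}, $z:=u-u'=v-v'$, and at each site
$(\sqrt{uv}-\sqrt{u'v'})^2\leq|uv-u'v'|=|z|(u+v')$. Hence $z(i)$ has no local
time at $0$ \cite[Lemma IX.3.3]{RY99}, and Tanaka's formula gives
$\bbE|z_t(i)|\leq2\int_0^t\sup_j\bbE|z_s(j)|\,\dx s$. Thus $z=0$. The
Yamada--Watanabe theorem \cite{Kur07} turns weak existence and pathwise
uniqueness into strong existence.
\end{proof}

\begin{proposition}[{\cite[Proposition 3.2]{BDE11}}]\label{p:mass}
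If $u_0,v_0\in\Efin$, then $\bar u$ and $\bar v$ are continuous non-negative
martingales.
\end{proposition}

In that case the limits $\bar u_\infty$ and $\bar v_\infty$ exist almost surely,
and by \eqref{e:eta}
\begin{equation}\label{e:massdiff}
 \bar v_t-\bar u_t=\bar v_0-\bar u_0\,,\qquad 0\leq t\leq\infty\,.
\end{equation}
For flat initial conditions we denote by $(u_\infty,v_\infty)$ any weak limit
point of $(u_t,v_t)$ in $\Etem^2$ as $t\to\infty$.

\begin{definition}[coexistence]
For summable initial conditions, coexistence is \emph{possible} if
$\bbP\{\bar u_\infty\bar v_\infty>0\}>0$, and \emph{impossible} otherwise. For
flat initial conditions, it is \emph{possible} if every limit point satisfies
$\bbP\{\langle u_\infty,\phi\rangle\langle v_\infty,\psi\rangle>0\}>0$ for some
$\phi,\psi\in\Ecpt$. It is \emph{impossible} if this probability vanishes for
all limit points and all $\phi,\psi\in\Ecpt$.
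\end{definition}

\subsection{Longtime behavior of the PAM}\label{s:pam}

Write $w^f$ for a PAM$(b,f)$. We quote two facts. The first one defines
$b_\ast$.

\begin{theorem}[{\cite[Theorems 1.2--1.5]{GDH07}}]\label{t:pam}
For each $d\geq3$ there is $b_\ast>0$ such that the following holds as
$t\to\infty$.
\begin{enumerate}[(i)]
 \item If $d\geq3$ and $b<b_\ast$, then $w^{\one}_t(0)$ converges in law to a
 random variable with mean $1$.
 \item If $d\leq2$, or if $d\geq3$ and $b>b_\ast$, then $w^{\one}_t(0)\to0$ in
 probability.
\end{enumerate}
\end{theorem}

The second is the classical self-duality of the PAM, see Cox, Klenke and
Perkins \cite[Section 2]{CKP00}:
\begin{equation}\label{e:selfdual}
 \langle w^f_t,\one\rangle\eqd\langle w^{\one}_t,f\rangle\,,\qquad
 f\in\Efin\,,\ t\geq0\,.
\end{equation}
(It is enough to know this for $f\in\Ecpt$, since both sides are linear in $f$
and have mean $\bar f$.)

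\begin{corollary}\label{c:pam}
Let one of the functions $f,\phi$ be flat and the other belong to $\Efin$, and
let $t_n\to\infty$. In case (i) of Theorem \ref{t:pam} the sequence
$\langle w^f_{t_n},\phi\rangle$ is uniformly integrable. In case (ii) it tends
to $0$ in probability.
\end{corollary}

\begin{proof}
By \eqref{e:selfdual} and linearity we may take $f=\one$ and $\bar\phi=1$. The
variables $w_t(i)$, $i\in\bbZ^d$, then have a common law with mean $1$. In case
(i), the non-negative variables $w_{t_n}(0)$ converge in law without loss of
mean, so they are uniformly integrable. Now use Jensen's inequality,
$\bbE[(\langle w_t,\phi\rangle-K)^+]\leq\bbE[(w_t(0)-K)^+]$. In case (ii),
$\bbE[\langle w_t,\phi\rangle\wedge1]\leq\sum_i\bbE[(\phi(i)w_t(0))\wedge1]\to0$
by dominated convergence, as the $i$th term is at most $\phi(i)$.
\end{proof}

\subsection{The Main Result}\label{s:main}

The following are Theorems 1.6 and 1.7 of \cite{GM22}. In both, $(u,v)$ is an
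SBM$(1,b,u_0,v_0)$ with $b>0$.

\begin{theorem}[summable initial conditions]\label{t:sum}
Suppose that $u_0,v_0\in\Efin$ and $\bar u_0\bar v_0>0$.
\begin{enumerate}[(i)]
 \item If $d\geq3$ and $b<b_\ast$, coexistence is possible.
 \item If $d\leq2$, or if $d\geq3$ and $b>b_\ast$, coexistence is impossible.
 More precisely, when $\bar u_0\leq\bar v_0$ we have $\bar u_t\to0$ and
 $\bar v_t\to\bar v_0-\bar u_0$ almost surely as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[flat initial conditions]\label{t:flat}
Suppose that $(u_0,v_0)=(\boldsymbol\theta_1,\boldsymbol\theta_2)$ with
$\theta_1,\theta_2>0$.
\begin{enumerate}[(i)]
 \item If $d\geq3$ and $b<b_\ast$, coexistence is possible.
 \item If $d\leq2$, or if $d\geq3$ and $b>b_\ast$, coexistence is impossible.
 More precisely, when $\theta_1\leq\theta_2$ we have
 $\langle u_t,\phi\rangle\to0$ and
 $\langle v_t,\phi\rangle\to(\theta_2-\theta_1)\bar\phi$ in probability as
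 $t\to\infty$, for every $\phi\in\Ecpt$.
\end{enumerate}
\end{theorem}

By symmetry we assume from now on that $\bar u_0\leq\bar v_0$ in the summable
case and that $\theta_1\leq\theta_2$ in the flat case.

The proof rests on two observations. First, if a process migrates like the PAM
and has less noise, then it is a conditional expectation of a PAM; if it has
more noise, then a PAM is a conditional expectation of it. Second, while $u+v$
has less noise than the PAM, the \emph{difference of two solutions} with the
same $\eta$ and the same $W$ always has more. This is so whatever the sign of
$\eta$, and for that reason unordered initial conditions cause no difficulty.

Three ideas are taken from \cite{GM22}: to obtain coexistence from uniform
integrability of $u+v$, to exploit that $\eta$ is deterministic, and to wait
until $\eta^-$ has small mass. In the duality formula of \cite{AM25}, for fixed
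$\eta$, the initial state enters only through its pairing with a PAM, and the
second observation can be seen as a pathwise counterpart of this. Averaging out
part of a Gaussian noise is a familiar way to compare directed polymers at
different temperatures, see \cite{Ngu16,Lac25}; here the part which is averaged
out depends on the solution. Lemma \ref{l:proj} is a computation of the kind
used in filtering theory \cite{LS01}.

\section{Proof of Theorems \ref{t:sum}(i) and \ref{t:flat}(i): Coexistence
Possible}\label{s:coex}

\subsection{Preparations}

In this subsection we construct the coupling on which all four statements rest.
We first give a criterion for a conditional expectation to vanish.

\begin{lemma}\label{l:proj}
Let $B$ be a noise, and let $r$ be a regular process with $\bbE[r_0]=0$ and
$\dx r_t(i)=\Delta r_t(i)\,\dx t+\dx N_t(i)$. Suppose that the $N(i)$ are
continuous square integrable martingales starting at $0$, with
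\[
 \dx[N(i),B(j)]_t=\delta_{ij}\,c_t(i)\,r_t(i)\,\dx t\,,
\]
where $c_t(i)$ is $\mcF^B$-measurable and $|c|\leq K$ for a constant $K$. Then
$\bbE[r_t(i)\mid\mcF^B]=0$ for all $t$ and $i$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm in $L^2(\bbP)$, and let
\[
 \gamma(t):=\sup_{s\leq t}\,\sup_i\,\bigl\|\bbE[r_s(i)\mid\mcF^B]\bigr\|
 <\infty\,.
\]
Let $F$ be $\mcF^B$-measurable with $\|F\|\leq1$. By It\^o's representation
theorem, $F=\bbE[F]+\sum_j\int_0^\infty h_s(j)\,\dx B_s(j)$, where $h$ is
predictable for the filtration of $B$ and
$\sum_j\int_0^\infty\|h_s(j)\|^2\,\dx s\leq1$. Since $F$ is independent of
$\mcF_0$, we have $\bbE[Fr_0(i)]=0$. The It\^o isometry therefore gives
\[
 \bbE[Fr_t(i)]=\int_0^t\Bigl(\bbE[F\,\Delta r_s(i)]
 +\bbE[h_s(i)c_s(i)\,r_s(i)]\Bigr)\,\dx s\,.
\]
Both $F$ and $h_s(i)c_s(i)$ are $\mcF^B$-measurable, so on the right we may
replace $r_s$ by $\bbE[r_s\mid\mcF^B]$. By the Cauchy--Schwarz inequality,
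\[
 |\bbE[Fr_t(i)]|\leq\int_0^t\bigl(2+K\|h_s(i)\|\bigr)\gamma(s)\,\dx s
 \leq(2\sqrt t+K)\Bigl(\int_0^t\gamma(s)^2\,\dx s\Bigr)^{1/2}.
\]
The right hand side is non-decreasing in $t$ and does not depend on $F$ or $i$,
so it also bounds $\gamma(t)$. Gronwall's lemma yields $\gamma=0$.
\end{proof}

\begin{proposition}[coupling]\label{p:coupling}
Let $W$ be a noise, and let $z$ and $a$ be regular processes with
$f:=\bbE[z_0]\geq0$ and
\begin{equation}\label{e:z}
 \dx z_t(i)=\Delta z_t(i)\,\dx t+\sqrt b\,a_t(i)\,\dx W_t(i)\,.
\end{equation}
In each of the following cases there are, on an extension of the probability
space, a noise $B$ and a PAM$(b,f)$ process $w$ driven by $B$ with the stated
property.
\begin{enumerate}[(a)]
 \item If $|a|\leq|z|$ and $z,a$ are $\mcF^W$-measurable, then
 $z_t=\bbE[w_t\mid\mcF^W]$ for all $t$.
 \item If $|a|\geq|z|$, then $w_t=\bbE[z_t\mid\mcF^B]$ for all $t$.
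\end{enumerate}
\end{proposition}

\begin{proof}
Put $\kappa=a/z$ in case (a) and $\kappa=z/a$ in case (b), with $0/0=0$, so that
$|\kappa|\leq1$. Adjoin an independent noise $W'$ and define the noise $B$ by
\[
 \dx B_t(i)=\kappa_t(i)\,\dx W_t(i)+\sqrt{1-\kappa_t(i)^2}\,\dx W'_t(i)\,,
 \qquad B_0=0\,.
\]
Let $w$ be the PAM$(b,f)$ driven by $B$; by Proposition \ref{p:basic} it is
regular and $\mcF^B$-measurable. Then $r:=z-w$ is regular, $\bbE[r_0]=0$, and
\[
 \dx r=\Delta r\,\dx t+\dx N\,,\qquad
 \dx N=\sqrt b\,(a\,\dx W-w\,\dx B)\,.
\]
Covariations between distinct sites vanish, and at each site
\begin{align*}
 \dx[N,W]&=\sqrt b\,(a-\kappa w)\,\dx t=\sqrt b\,\kappa\,r\,\dx t
 &&\text{in case (a)},\\
 \dx[N,B]&=\sqrt b\,(\kappa a-w)\,\dx t=\sqrt b\,r\,\dx t
 &&\text{in case (b)}.
\end{align*}
Apply Lemma \ref{l:proj} to the noise $W$ with $c=\sqrt b\,\kappa$ in case (a),
and to the noise $B$ with $c=\sqrt b$ in case (b).
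\end{proof}

\subsection{Proof of Theorem \ref{t:sum}(i)}

The sum $z=u+v$ satisfies \eqref{e:z} with $a=2\sqrt{uv}\leq z$. By
Proposition \ref{p:coupling}(a) there is a PAM$(b,u_0+v_0)$ process $w$ with
\begin{equation}\label{e:upper}
 0\leq u_t\leq u_t+v_t=\bbE[w_t\mid\mcF^W]\,,\qquad t\geq0\,.
\end{equation}
By Corollary \ref{c:pam} the sequence $(\bar w_n)$ is uniformly integrable.
Conditioning preserves uniform integrability, so $(\bar u_n)$ is uniformly
integrable too, and $\bbE[\bar u_\infty]=\bar u_0>0$. Since
$\bar v_\infty\geq\bar u_\infty$ by \eqref{e:massdiff}, we obtain
$\bbP\{\bar u_\infty\bar v_\infty>0\}>0$. \qed

\subsection{Proof of Theorem \ref{t:flat}(i)}

Let $(u_\infty,v_\infty)$ be the weak limit along a sequence $t_n\to\infty$.
Relation \eqref{e:upper} holds for flat initial conditions as well. Together
with Corollary \ref{c:pam} it shows that $(u_{t_n}(0))$ is uniformly
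integrable, so $\bbE[u_\infty(0)]=\theta_1>0$. Since
$v_\infty(0)=u_\infty(0)+\theta_2-\theta_1$ by \eqref{e:eta}, we obtain
$\bbP\{u_\infty(0)v_\infty(0)>0\}>0$. \qed

\section{Proof of Theorems \ref{t:sum}(ii) and \ref{t:flat}(ii): Coexistence
Impossible}\label{s:noncoex}

Both statements follow from one estimate. To obtain it, we remove at time $s$
all the mass that the two populations have in common, and compare the reduced
system with the original one.

\begin{proposition}\label{p:lower}
Let $u_0,v_0\geq0$ be bounded, let $s\geq0$, and let $w$ be a PAM$(b,f)$ with
$f=\min\{P_su_0,P_sv_0\}$. Then for all $t\geq0$ and $\phi:\bbZ^d\to\bbR_+$,
\begin{equation}\label{e:key}
 \bbE[\langle u_{s+t},\phi\rangle\wedge1]
 \leq\bbE[\langle w_t,\phi\rangle\wedge1]+\langle P_t(\eta_s^-),\phi\rangle\,.
\end{equation}
\end{proposition}

\begin{proof}
We work in the filtration $(\mcF_{s+t})_{t\geq0}$ with the noise
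$(W_{s+t}-W_s)_{t\geq0}$. Let $(u',v')$ be the SBM$(1,b,\eta_s^-,\eta_s^+)$
driven by this noise. By \eqref{e:eta}, $v'_t-u'_t=\eta_{s+t}$, and so
\[
 z_t:=u_{s+t}-u'_t=v_{s+t}-v'_t\,.
\]
This process satisfies \eqref{e:z} with
$a_t=\sqrt{u_{s+t}v_{s+t}}-\sqrt{u'_tv'_t}$, and
$\bbE[z_0]=P_su_0-\eta_s^-=f$. For real numbers $x,y,\delta\geq0$ the
inequality $x+y\geq2\sqrt{xy}$ gives
\[
 \sqrt{(x+\delta)(y+\delta)}\geq\sqrt{xy}+\delta\,.
\]
Apply this at each site with $\delta=|z_t|$, taking for $(x,y)$ the smaller of
the two pairs $(u_{s+t},v_{s+t})$ and $(u'_t,v'_t)$. We get $|a|\geq|z|$. By
Proposition \ref{p:coupling}(b), we can thus realize $w$ so that
\[
 \bbE[u_{s+t}\mid\mcF^B]=w_t+\bbE[u'_t\mid\mcF^B]\,.
\]
All three terms are non-negative, so we may sum against $\phi$. Jensen's
inequality for the concave function $x\wedge1$ and the bound
$(x+y)\wedge1\leq(x\wedge1)+y$ now give
\[
 \bbE[\langle u_{s+t},\phi\rangle\wedge1]
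 \leq\bbE[\langle w_t,\phi\rangle\wedge1]+\bbE[\langle u'_t,\phi\rangle]\,.
\]
Since $\bbE[u'_t]=P_t(\eta_s^-)$, this is \eqref{e:key}.
\end{proof}

\subsection{Proof of Theorem \ref{t:flat}(ii)}

Take $s=0$ and $\phi\in\Ecpt$ in \eqref{e:key}. Here $\eta_0^-=0$ and
$f=\boldsymbol\theta_1$, so Corollary \ref{c:pam} gives
$\langle u_t,\phi\rangle\to0$ in probability. In particular every limit point
has $u_\infty=0$. The limit of $\langle v_t,\phi\rangle$ follows from
$v_t=u_t+\boldsymbol\theta_2-\boldsymbol\theta_1$. \qed

\subsection{Proof of Theorem \ref{t:sum}(ii)}

Take $\phi=\one$ in \eqref{e:key} and let $t\to\infty$. As $f\in\Efin$,
Corollary \ref{c:pam} gives
\[
 \bbE[\bar u_\infty\wedge1]\leq\langle\eta_s^-,\one\rangle
 \qquad\text{for every }s\geq0\,.
\]
Since $\bar\eta_0\geq0$, we have
$\eta_s^-\leq|\eta_s-\bar\eta_0\,p_s(0,\cdot)|$, and therefore
\[
 \langle\eta_s^-,\one\rangle
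 \leq\sum_j|\eta_0(j)|\sum_i|p_s(j,i)-p_s(0,i)|\,.
\]
The inner sum is at most $2$, and it tends to $0$ as $s\to\infty$. Indeed, walks
from $j$ and from $0$ can be coupled successfully by running each coordinate
independently until the two copies meet, and together afterwards. By dominated
convergence, $\langle\eta_s^-,\one\rangle\to0$. Hence $\bar u_\infty=0$ almost
surely, and \eqref{e:massdiff} gives $\bar v_\infty=\bar v_0-\bar u_0$. \qed

\end{document}
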